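# Sharp threshold for the stochastic heating of a molecular nanomagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classical molecular nanomagnet that starts near its ground state and is driven by a transverse field of period $T$ and pulse area $\epsilon$ per period. We show that heating is governed by $T\epsilon^2$ and not by the resonance-overlap parameter $T\epsilon$. If $T\epsilon^2$ is small, an ensemble of angular width $\epsilon$ stays near the ground state forever, for every waveform and also in a static field. For a train of short pulses with $T\ge\epsilon^{-2-\delta}$ and any $\delta>0$, the deterministic magnetization of the same ensemble converges to an explicit diffusion process as $\epsilon\to0$. The exponent 2 is therefore optimal. No random-phase hypothesis is made.

## I. Introduction

Molecular nanomagnets such as Mn$_{12}$ and Fe$_8$ combine a large spin with a strong uniaxial anisotropy and very weak damping [1]. Their magnetization can be switched dynamically once it is close to the separatrix [2]. Bringing it there is difficult, because the precession frequency changes as energy is absorbed and a resonant field soon falls out of tune. Chotorlishvili, Schwab, Toklikishvili and Berakdar [3] proposed to supply the energy by a periodic train of pulses. They used the overlap of resonances [4] as the criterion for heating, and they obtained a diffusion constant from the random-phase approximation.

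Both steps are heuristic. The pulsed magnet is a kicked top [5], whose chaotic motion coexists with regular islands. With pulse area $\epsilon$, a large deflection takes about $\epsilon^{-2}$ pulses, and correlations must be controlled over that whole time.

The closest rigorous result known to us concerns the standard map, which approximates the magnet near the equator. Blumenthal, De Simoi and Zhang [6] proved a central limit theorem for it after $\epsilon^{-2}$ kicks. In our notation they need $T\ge\epsilon^{-9-\delta}$, and their initial ensemble fills a strip of fixed width. Large Lyapunov exponents of the standard map were established with a small external noise in Ref. [7], and positive entropy without noise was proved recently [8,9]. These results give no diffusion law. None of these works treats a start at the ground state, where the angle variable is singular and the ensemble has vanishing area.

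In this paper we determine the threshold exponent for heating from the ground state. Below the threshold we prove permanent confinement, even when the overlap parameter is arbitrarily large. Above it we prove that the whole deterministic path of the magnetization converges to a diffusion, with the constant predicted in Ref. [3].

## II. Theoretical model

Let $\mathbf S=(x,y,z)$ be the unit vector along the spin. We write $z=\cos\theta$, $r=\sin\theta$ and $x+iy=re^{i\varphi}$. For the anisotropy energy $-DS_z^2$, we measure time in units of $\hbar/2DS$ and fields in units of $2DS/g\mu_B$. The classical model of Ref. [3] is then

$$H=-\tfrac12z^2+[h_s+h(t)]\,x,\qquad \dot\varphi=\partial_zH,\qquad \dot z=-\partial_\varphi H. \tag{1}$$

The static field satisfies $0\le h_s<1$. The field $h(t)$ has period $T$ and area $\epsilon=\int_0^T|h|\,dt$, and it may contain instantaneous pulses. The ground states are $(-h_s,0,\pm\sqrt{1-h_s^2})$.

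The *pulsed magnet* is the case $h_s=0$ with one instantaneous pulse per period. A pulse acts as the rotation $R$ by $\epsilon$ about the $x$ axis, and the free motion is a twist:

$$R:\ (y,z)\mapsto(y\cos\epsilon-z\sin\epsilon,\ z\cos\epsilon+y\sin\epsilon),\qquad \text{twist}:\ \varphi\mapsto\varphi-Tz. \tag{2}$$

We denote by $\mathbf S_n$ the spin just before pulse $n$. The stochasticity parameter and the diffusion constant of Ref. [3] are

$$K_0=T\epsilon,\qquad D_{\rm diff}=\epsilon^2/4T .$$

At distance $r$ from the pole, a pulse changes $z$ by about $\epsilon r$, and hence changes the next precession angle by about $T\epsilon r$. The first pulse takes the ground state only to $r\approx\epsilon$. This suggests that $T\epsilon^2$ decides whether the spin can leave.

## III. Stochastic heating

We begin with the regime in which there is no heating.

**Theorem 1.** *For each $h_s\in[0,1)$ there are $c,C>0$ with the following property, whatever the waveform $h$. Suppose that*

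$$T\ge C,\qquad \rho\le c,\qquad T\epsilon^2\le c,\qquad T\epsilon\rho\le c .$$

*Then every trajectory that starts within distance $\rho$ of a ground state remains within $C(\rho+T^{-1/2})$ of it for all times.*

*Proof.* On the upper hemisphere the undriven energy is $\frac12[(x+h_s)^2+y^2]$ plus a constant. The orbits project onto circles about $(-h_s,0)$, traversed with angular speed $z$. The period is therefore $2\pi$ times the mean of $(1-x^2-y^2)^{-1/2}$ over the circle. This function has a positive Laplacian, so the period has a nonzero derivative with respect to the energy at the ground state.

Near the ground state, take analytic canonical coordinates $\sqrt{2I}(\cos\phi,\sin\phi)$ in which the undriven energy depends only on $I$. Its frequency $\omega(I)$ has $\omega'(0)\ne0$. Choose $I_*$ equal to a large bounded multiple of $\rho^2+1/T$ and such that $T\omega(I_*)\in2\pi\mathbb Z$. Put

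$$p=T[\omega(I)-\omega(I_*)],\qquad \tilde\phi=\phi-\omega(I_*)t .$$

On the complex domain $|p|\le3$, $|{\rm Im}\,\tilde\phi|\le5$ we have $|I-I_*|\le I_*/2$, and

$$\dot p=O(T\sqrt{I_*}\,|h|),\qquad \dot{\tilde\phi}=p/T+O(|h|/\sqrt{I_*}).$$

Since $TI_*\ge1$, the period map on $|p|\le2$, $|{\rm Im}\,\phi|\le1$ is

$$(\phi,p)\mapsto(\phi+p,\ p)+O\big(T\epsilon\rho+\sqrt{T\epsilon^2}\big). \tag{3}$$

By conservation of area, every closed curve that goes around the annulus meets its image. Moser's twist theorem [10] states that an analytic map with this intersection property has an invariant curve around $|p|<1$, provided it is sufficiently close to $(\phi+p,p)$ on a fixed complex domain. It applies to (3) when $c$ is small.

The disk inside the curve is invariant and contains the initial points. Within one period $\sqrt I$ changes by $O(\epsilon)=O(T^{-1/2})$, which gives the bound at intermediate times. ∎

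For $\rho=\epsilon$ and $T=\epsilon^{-\mu}$ with $1<\mu<2$, we have $K_0\to\infty$, yet the absorbed energy never exceeds $O(1/T)$. Overlap of the resonances in the bulk of phase space is thus not sufficient for heating. Our main result is the converse for every $\mu>2$.

**Theorem 2.** *Consider the pulsed magnet and fix $\delta>0$. Let $\epsilon\to0$ with $T\ge\epsilon^{-2-\delta}$. Let $\mathbf S_0$ be uniformly distributed in the cap $\theta\le\rho$, where $\epsilon\le\rho\le\pi$ and $\rho\to\rho_0$. Then $z_n$, interpolated linearly as a function of $s=n\epsilon^2$, converges in law in $C[0,s_0]$, for every $s_0$, to the diffusion $Z_s$ with generator*

$$\mathcal L=\tfrac14\,\partial_z(1-z^2)\,\partial_z . \tag{4}$$

*The initial value $Z_0$ is uniform on $[\cos\rho_0,1]$. In particular, $Z_0=1$ when $\rho\to0$.*

The Legendre polynomials obey $\mathcal LP_l=-\frac14l(l+1)P_l$, and $s=4D_{\rm diff}t$. For $\rho\to0$, the magnetization and the anisotropy energy therefore follow

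$$\langle z\rangle= e^{-2D_{\rm diff}t}+o(1),\qquad \langle z^2\rangle=\tfrac13+\tfrac23e^{-6D_{\rm diff}t}+o(1). \tag{5}$$

The first crossing of the anisotropy barrier $z=0$ also converges in law on this time scale. The function $4\ln(1+z)$ solves $\mathcal Lf=-1$ with $f(0)=0$, so the limiting law has mean $(\ln2)/D_{\rm diff}$.

To prove Theorem 2 we first add a very small auxiliary noise. In Sec. IV we establish random phases over short stretches, and in Sec. V we deduce the diffusion limit for the noisy motion. In Sec. VI we show that the noise does not change the law of the path.

## IV. Random phases

We may assume $\delta\le1$. Put

$$\sigma=\epsilon^{-\delta/100},\qquad \Lambda=T\epsilon^2\ge\max(\sigma^{100},T^{\delta/3}).$$

Constants $c,C$ never depend on $\epsilon$, $T$ or $\rho$. A quantity is *negligible* if it is smaller than every power of $1/T$. Norms and scalar products refer to the normalized area $d\Omega=dz\,d\varphi/4\pi$. A function is *zonal* if it depends only on $z$.

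Consider a pulse that takes the height $z$ to $z'$. It conserves $x$. With $b=x\sin\epsilon$ and $\gamma=\cos\epsilon-zz'$, Eq. (2) gives $y=(z'-z\cos\epsilon)/\sin\epsilon$ and

$$b^2=r^2r'^2-\gamma^2=[\cos(\theta-\theta')-\cos\epsilon]\,[\cos\epsilon-\cos(\theta+\theta')]. \tag{6}$$

Given the sign of $b$, the azimuth before the pulse is a function $\varphi(z,z')$, and the azimuth after it is $-\varphi(z',z)$. Differentiation gives

$$\partial_{z'}\varphi=1/b,\qquad \partial_z\varphi=-\gamma/(r^2b). \tag{7}$$

We add an angle $\xi_n$ to the twist that produces $\mathbf S_n$. The equations of motion become

$$\Psi_n:=Tz_n+\varphi(z_n,z_{n+1})+\varphi(z_n,z_{n-1})=\xi_n\pmod{2\pi}. \tag{8}$$

The $\xi_n$ are independent, with the Fejér density $p(\xi)=\sum_{|m|<L}(1-|m|/L)e^{im\xi}$ relative to $d\xi/2\pi$. Here $L=\lceil T^A\rceil$, and the constant $A$ is fixed in Sec. VI. Their mean square is at most $C/L$.

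The noisy chain preserves $\Omega$. We write $\mathbb E$ for its stationary law, $\mathbb E_{\mathbf S}$ for a start at $\mathbf S$, and $\mathbb E_\rho$ for a start in the cap. We write $\mathbb E^0$ for the stationary *random-phase chain*, in which the $\xi_n$ are uniform.

On each branch of the signs of the $b_n$, the stationary law of $(z_0,\dots,z_{N+1})$ is

$$\prod_{n=1}^Np(\Psi_n)\,d\nu,\qquad d\nu=\frac{dz_0}{2}\prod_{n=0}^N\frac{dz_{n+1}}{2\pi|b_n|}. \tag{9}$$

Equations (8) and (9) show that the sequence of heights and of the $b_n$ is reversible in time.

The dynamics loses hyperbolicity near the great circle $x=0$. We cut this region out with

$$\chi=\bar\chi(x^4/a^4),\qquad a=\sqrt{\epsilon\hat r}/\sigma,\qquad \hat r=\sqrt{r^2+\epsilon^2},$$

where $\bar\chi$ is smooth and increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. We abbreviate $\chi_n=\chi(\mathbf S_n)$.

We use four operators:

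- $\Pi$ is the average over $\varphi$.
- $\mathsf W$ is the noisy twist. It multiplies the Fourier mode $e^{im\varphi}$ by $(1-|m|/L)_+e^{-imTz}$.
- $\mathsf Gu=\chi\cdot(u\circ R)$ is the pulse with cutoff.
- $\mathsf Uu=(\mathsf Wu)\circ R$ is the transition operator of the noisy chain.

Finally, set

$$\ell=\epsilon^2/\sigma^2,\qquad B=(T\ell)^{1/2}\ge T^{\delta/8},\qquad k=\lceil8(A+1)/\delta\rceil ,$$

so that $B^k>L$. The next lemma uses sums over Fourier paths, a device due to Rechester, Rosenbluth and White [11]. The idea that a hyperbolic stretch decouples its two ends also appears in Refs. [8,9].

**Lemma 1.** *Consider a product of factors $\mathsf G$ alternating with factors $\mathsf W$ or $\Pi$. Suppose that a given $\mathsf W$ has, on each side, either a factor $\Pi$ or at least $k$ further factors $\mathsf W$. Replacing it by $\Pi$ changes the product by a negligible amount in operator norm.*

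*Proof.* Between the modes $m$ and $m'$, the operator $\mathsf G$ has the kernel

$$G_{mm'}(z,z')=\sum_{\pm}\frac{\chi}{2\pi|b|}\,e^{-im\varphi(z,z')-im'\varphi(z',z)} .$$

On its support, $r,r'\ge|x|\ge a\ge\epsilon/\sigma$. Move $z$ or $z'$ by a complex amount of size at most $c\ell$, with $c$ small. The $y$ components before and after the pulse change by $O(c\ell/\epsilon)=O(ca)$. The quantity $x^2=1-z^2-y^2$ changes by $O(c\hat r\ell/\epsilon)=O(ca^2)$.

Hence the two azimuths, $\ln x^2$ and $\ln a$ remain analytic and change by $O(1)$. Since $1/|b|\le T$, Cauchy's estimates give, in either variable,

$$|\partial^jG_{mm'}|\le C_jT\,[(1+|m|+|m'|)/\ell]^j .$$

Suppose $m\ne0$ and $|m'|,|m''|\le B|m|$. Then $j$ integrations by parts yield

$$\Big|\int G_{m'm}(z',z)\,e^{-imTz}\,G_{mm''}(z,z'')\,dz\Big|\le C_jT^2\Big(\frac{B}{T\ell}\Big)^j=C_jT^2B^{-j}. \tag{10}$$

This is negligible.

Give the chosen $\mathsf W$ the index $0$ and replace it by $\mathsf W-\Pi$. On each side, keep the factors up to the first $\Pi$ or the $k$th $\mathsf W$, whichever comes first. The other factors are contractions. Expand in modes $m_i$. There are at most $(2L)^{2k+1}$ terms, and in each of them $m_0\ne0$.

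The quantity $|m_i|B^{-|i|}$ is at least $1$ at $i=0$ and is less than $1$ at both ends. At an index where it is largest, we therefore have $m_i\ne0$ and $|m_{i\pm1}|\le B|m_i|$. Thus (10) applies to every term. ∎

Let $f_1,f_2$ be bounded and zonal, and let $J\le T$. Replacing the twists one at a time gives

$$\mathbb E[f_1(z_0)\chi_0\cdots\chi_{J-1}f_2(z_J)]=\mathbb E^0[f_1(z_0)\chi_0\cdots\chi_{J-1}f_2(z_J)]+\text{negligible}. \tag{11}$$

In particular, for $Y_1=\chi_0\cdots\chi_{k-1}$ and $Y_2=\chi_k\cdots\chi_{2k-1}$,

$$\mathbb E(1-Y_1)(1-Y_2)\le C\int\min(1,a^2/r^2)\,d\Omega\le C\epsilon/\sigma^2 . \tag{12}$$

To see this, expand the product and use (11) to pass to $\mathbb E^0$. There the azimuth just after one pulse and the azimuth just before a later one are independent and uniform. Each falls in the cutoff region with probability at most $C\min(1,a/r)$. The Cauchy–Schwarz inequality and a sum over the $k^2$ pairs of pulses give (12).

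Next define the weights of a good past and of a good future,

$$\alpha(\mathbf S)=\mathbb E[\chi_{-k}\cdots\chi_{-1}\,|\,\mathbf S_0=\mathbf S],\qquad \beta(\mathbf S)=\mathbb E_{\mathbf S}Y_1 .$$

One step changes $\theta$ by at most $\epsilon$. In a zone of latitudes of width $O(\epsilon)$, the cutoff region has area $O(\epsilon a)=O(\epsilon\hat r/\sigma)$. By stationarity, every zone $\mathcal B$ of width at least a fixed multiple of $\epsilon$ satisfies

$$\int_{\mathcal B}(2-\alpha-\beta)\,d\Omega\le C\,\Omega(\mathcal B)/\sigma . \tag{13}$$

We now show that an almost conserved function is almost zonal. This is a quantitative form of Hopf's ergodicity argument. Let

$$\mathcal E(u)=\mathbb E[u(\mathbf S_1)-u(\mathbf S_0)]^2=2\langle u,(1-\mathsf U)u\rangle .$$

**Lemma 2.** *Fix $0<\eta\le\frac12$ and let $\mathcal V=\{\eta\epsilon\le\theta\le\pi-\eta\epsilon\}$. For every $|u|\le1$ there is a zonal Lipschitz function $w$, with $|w|\le1$ and constant on each polar cap of radius $\epsilon$, such that*

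$$\epsilon^2\|\nabla w\|^2+\int_{\mathcal V}\alpha\,(u-w)^2d\Omega\le C_\eta\,\mathcal E(u)+\text{negligible}. \tag{14}$$

*If $\mathcal E(u)\le2\epsilon^2$, then taking $\eta=\frac12$ we can write*

$$u=w+e_1+e_2,\qquad \|\nabla w\|\le C,\qquad \|e_1\|_2\le C\epsilon,\qquad \|e_2\|_1\le C\epsilon/\sigma^2 . \tag{15}$$

*Proof.* By stationarity and the triangle inequality,

$$\mathbb E\big[\chi_{-k}\cdots\chi_k\,\big(u(\mathbf S_{-k-1})-u(\mathbf S_{k+1})\big)^2\big]\le C\mathcal E(u).$$

Expand the square. By Lemma 1, we may replace the two twists that produce $\mathbf S_0$ and $\mathbf S_1$ by uniformly random rotations, with negligible error.

In the modified chain, let $\mathbf S$ be the point that the original noisy twist would have produced from $R\mathbf S_{-1}$, and let $\mathbf S'=\mathbf S_1$. The stretches from $\mathbf S_{-k-1}$ to $\mathbf S$ and from $\mathbf S'$ to $\mathbf S_{k+1}$ each have the original stationary law. The triangle inequality therefore lets us replace $u(\mathbf S_{-k-1})$ by $u(\mathbf S)$ and $u(\mathbf S_{k+1})$ by $u(\mathbf S')$. We obtain

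$$\iint\alpha(\mathbf S)\,G_{00}(z,z')\,\beta(\mathbf S')\,[u(\mathbf S)-u(\mathbf S')]^2d\Omega\,d\Omega'\le C\mathcal E(u)+\text{negligible}. \tag{16}$$

Divide $\epsilon\le\theta\le\pi-\epsilon$ into zones $\mathcal B_1,\dots,\mathcal B_M$ of equal width between $\eta\epsilon/4$ and $\eta\epsilon/2$. Let $\mathcal B_0$ and $\mathcal B_{M+1}$ be the two remaining parts of $\mathcal V$. Take $1\le j\le M$ and $|i-j|\le1$. On $\mathcal B_i\times\mathcal B_j$, Eq. (6) shows that $|b|$ is comparable to $\epsilon r$. Hence $\chi=1$ there, and $G_{00}\ge c_\eta/\Omega(\mathcal B_j)$.

Let $\bar u_j$ be the $\beta$-weighted mean of $u$ on $\mathcal B_j$, and let $\mathcal D_{ij}$ be the part of (16) that comes from $\mathcal B_i\times\mathcal B_j$. Jensen's inequality and (13) give

$$\int_{\mathcal B_i}\alpha\,(u-\bar u_j)^2d\Omega\le C_\eta\mathcal D_{ij},\qquad \Omega(\mathcal B_j)(\bar u_j-\bar u_{j+1})^2\le C_\eta(\mathcal D_{jj}+\mathcal D_{j,j+1}),$$

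the second for $j<M$. Let $w$ interpolate the $\bar u_j$ linearly in $\theta$ between the midpoints of the zones, and extend it by constants. Summing the inequalities proves (14).

For (15), put $\Gamma=\mathbb E_{\mathbf S}(1-Y_1)(1-Y_2)$ and set

$$e_1=(1-\Gamma)(u-w),\qquad e_2=\Gamma(u-w).$$

The bound on $e_2$ is (12). For $e_1$ we have

$$\|e_1\|^2\le\mathbb E[(Y_1+Y_2)(u-w)^2(\mathbf S_0)] .$$

Replace $\mathbf S_0$ by $\mathbf S_k$ in the first term and by $\mathbf S_{2k}$ in the second. Since $\mathcal E(w)\le\epsilon^2\|\nabla w\|^2$, this costs a constant factor and an additive $C\epsilon^2$. Each term becomes $\int\alpha(u-w)^2d\Omega$. This is $O(\epsilon^2)$ by (14), because the complement of $\mathcal V$ has area $O(\epsilon^2)$. ∎

## V. Fokker–Planck equation

The initial density may be as large as $\epsilon^{-2}$, so stationary estimates do not apply to it directly. The next lemma transfers them with only a logarithmic loss. It uses the capacity method for Markov chains; see Ref. [12] for the nonreversible theory. Let $q=1/(1+\epsilon^2)$.

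**Lemma 3.** *Let $\tau$ be the first $n\ge0$ at which $(\mathbf S_n,\mathbf S_{n+1},\dots)$ belongs to a given measurable set of paths. If $\mathbb Eq^\tau\le C\sigma^{-1/4}$, then $\mathbb P_\rho(\tau\le s_0/\epsilon^2)\to0$ for every $s_0$.*

*Proof.* The function $v(\mathbf S)=\mathbb E_{\mathbf S}q^\tau$ satisfies $0\le v\le1$ and $v\ge q\mathsf Uv$. Therefore

$$\tfrac q2\,\mathcal E(v)\le\langle v,(1-q\mathsf U)v\rangle\le(1-q)\int v\,d\Omega,\qquad\text{so}\qquad \mathcal E(v)\le2\epsilon^2\int v\,d\Omega . \tag{17}$$

Apply (14) to $v$. We find $\|\nabla w\|^2\le C_\eta\sigma^{-1/4}$ and $\int_{\mathcal V}\alpha w^2d\Omega\le C_\eta\sigma^{-1/4}$. By (13), $|w|\le C_\eta\sigma^{-1/8}$ at some latitude with $|z|\le\frac12$. The Cauchy–Schwarz inequality in $\theta$ then gives

$$\sup|w|\le C_\eta\sigma^{-1/8}\Big(1+\int_\epsilon^{\pi-\epsilon}\frac{d\theta}{\sin\theta}\Big)^{1/2}\longrightarrow0 .$$

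The initial density has $L^2$ norm at most $C/\epsilon$. Consequently

$$\mathbb E_\rho q^\tau\le\sup|w|+\frac C\epsilon\Big(\int_{\mathcal V}\alpha(v-w)^2d\Omega\Big)^{1/2}+\mathbb E_\rho[1-\alpha(\mathbf S_0)]+\mathbb P_\rho(\mathbf S_0\notin\mathcal V).$$

The second term is at most $C_\eta\sigma^{-1/8}$ by (14) and (17). The third is $O(1/\sigma)$ by (13), and the fourth is at most $C\eta^2$. Let $\epsilon\to0$ and then $\eta\to0$. This shows $\mathbb E_\rho q^\tau\to0$, and the claim follows because $q^{s_0/\epsilon^2}\to e^{-s_0}$. ∎

Fix a Legendre polynomial $g=P_l(z)$ and let $\lambda=l(l+1)/4$. We use a resolvent as a corrected test function [13]:

$$u=(1+\lambda)(1-q)\sum_{n\ge0}q^n\mathsf U^ng,\qquad (\mathsf U-1)u=\epsilon^2[u-(1+\lambda)g]. \tag{18}$$

It satisfies $|u|\le1+\lambda$.

**Lemma 4.** *Under $\mathbb P_\rho$, $\max_{n\le s_0/\epsilon^2}|u-g|(\mathbf S_n)\to0$ in probability.*

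*Proof.* Let $J=\lceil\sigma\rceil$ and $\tilde g=J^{-1}\sum_{j<J}\mathsf U^jg$, so that $|\tilde g-g|\le CJ\epsilon$. The difference $d=u-\tilde g$ solves

$$(1-q\mathsf U)d=q\,\Xi,\qquad \Xi=\epsilon^2(g-\tilde g)+\lambda\epsilon^2g-J^{-1}(1-\mathsf U^J)g .$$

We first estimate $\Xi$. Let $f$ be zonal with $\sup|f|+\|\nabla f\|\le C$, and write $\Delta f=f(z_J)-f(z_0)$. We claim that

$$2\langle f,(1-\mathsf U^J)g\rangle=\mathbb E[\Delta f\,\Delta g]=2J\lambda\epsilon^2\langle f,g\rangle+O(J^{5/2}\epsilon^{9/4}). \tag{19}$$

The first equality is the reversibility of the heights. For the second, insert $Y=\chi_0\cdots\chi_{J-1}$. By (11), the expectations of $Y\Delta f\Delta g$ under $\mathbb E$ and $\mathbb E^0$ differ negligibly.

In either chain, $|\Delta g|\le CJ\epsilon$, the root mean square of $\Delta f$ is at most $CJ\epsilon$, and the mean of $1-Y$ is at most $CJ\sqrt\epsilon$. The terms containing $1-Y$ are therefore $O(J^{5/2}\epsilon^{9/4})$.

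Finally, the addition theorem gives $\Pi(g\circ R)=P_l(\cos\epsilon)\,g$, as for the isotropic walk on the sphere [14]. Hence

$$\mathbb E^0[\Delta f\Delta g]=2[1-P_l(\cos\epsilon)^J]\langle f,g\rangle .$$

Since $P_l(\cos\epsilon)=1-\lambda\epsilon^2+O(\epsilon^4)$, this proves (19).

Taking $f=g$ gives $\|(1-\mathsf U^J)g\|^2\le\mathbb E(\Delta g)^2\le CJ\epsilon^2$. We conclude that

$$\|\Xi\|_\infty\le C\epsilon,\qquad \|\Xi\|_2\le C\epsilon J^{-1/2},\qquad |\langle\Xi,f\rangle|\le CJ^{3/2}\epsilon^{9/4}.$$

These three bounds pair with the parts $e_2$, $e_1$ and $w$ of (15), respectively. Thus

$$|\langle\Xi,v\rangle|\le C\epsilon^2\sigma^{-1/2}\qquad\text{whenever }|v|\le1\text{ and }\mathcal E(v)\le2\epsilon^2 . \tag{20}$$

Now let $\tau$ be the hitting time of the set $\{d>\sigma^{-1/4}\}$. Let $v^*(\mathbf S)$ be the expectation of $q^\tau$ for the time-reversed chain started at $\mathbf S$. By stationarity, $\int v^*d\Omega=\mathbb Eq^\tau$. The reversed chain has the same form $\mathcal E$, so (17) gives $\mathcal E(v^*)\le2\epsilon^2$.

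The function $(1-q\mathsf U^*)v^*$ is nonnegative, vanishes outside the set, and has integral $(1-q)\mathbb Eq^\tau$. Therefore

$$\sigma^{-1/4}(1-q)\,\mathbb Eq^\tau\le\langle d,(1-q\mathsf U^*)v^*\rangle=q\langle\Xi,v^*\rangle\le Cq\epsilon^2\sigma^{-1/2}.$$

Since $1-q=q\epsilon^2$, we have $\mathbb Eq^\tau\le C\sigma^{-1/4}$, and Lemma 3 applies. The same argument applies to $-d$. ∎

By (18), the sequence

$$u(\mathbf S_n)-u(\mathbf S_0)-\epsilon^2\sum_{j<n}[u-(1+\lambda)g](\mathbf S_j)$$

is a martingale, and it is bounded for $n\le s_0/\epsilon^2$. Lemma 4 and linearity now show that, for every polynomial $g$,

$$g(z_n)-g(z_0)-\epsilon^2\sum_{j<n}\mathcal Lg(z_j) \tag{21}$$

differs from a martingale by an error whose maximum tends to zero in $L^1(\mathbb P_\rho)$.

Take stopping times $n\le n'\le n+s_1/\epsilon^2$ within this range. Applying (21) to $g=z$ and $g=z^2$ gives

$$\mathbb E_\rho(z_{n'}-z_n)^2=\mathbb E_\rho[z_{n'}^2-z_n^2-2z_n(z_{n'}-z_n)]\le Cs_1+o(1).$$

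This is Aldous's condition for tightness [15]. The steps are at most $\epsilon$, so every limit $Z$ is continuous. By (21), $e^{l(l+1)s/4}P_l(Z_s)$ is a martingale for every $l$. These identities determine all conditional moments, and hence identify $Z$ as the diffusion (4). Theorem 2 thus holds for the noisy chain, for every fixed $A$.

## VI. Removal of the noise

Let $N=\lceil s_0/\epsilon^2\rceil\le T$. Let $\mathsf M$ be the $N\times(N+2)$ matrix $\partial\Psi_n/\partial z_j$, with $1\le n\le N$ and $0\le j\le N+1$. We show that the equations of motion (8) are nondegenerate along most paths. As in Ref. [7], the gain comes from the rarity of two coincident critical events.

**Lemma 5.** *With $\mathbb P_\rho$-probability tending to one, $|b_n|\ge T^{-2}$ for $0\le n\le N$, and $|\mathsf M^{\top}m|_\infty\ge|m|_\infty$ for all $m\in\mathbb R^N$.*

*Proof.* Define

$$V_n=Tb_n,\qquad c_n^+=\gamma_n/r_n^2,\qquad c_n^-=\gamma_{n-1}/r_n^2,\qquad \Sigma_n=c_n^++c_{n+1}^-+\frac{V_n}{(Tr_nr_{n+1})^2}.$$

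Consider the following events:

- (a) $r_n<\epsilon/\sigma$ or $|b_n|<T^{-2}$.
- (b) $r_n,r_{n+1}\ge\epsilon/\sigma$, $|V_n|\le7\sigma$, and $|V_n-\Sigma_n|\min_\pm|V_{n\pm1}|\le40\sigma^2$.

We first show that the conclusion holds if (a) fails for $0\le n\le N+1$ and (b) fails for $1\le n\le N-1$. By (6), $|\gamma_n|\le r_nr_{n+1}$, so $|c_n^\pm|\le2\sigma$. With $m_0=m_{N+1}=0$, Eq. (7) gives, for $1\le n\le N$,

$$\frac{(\mathsf M^\top m)_n}{T}=m_n+\frac{m_{n+1}-c_n^+m_n}{V_n}+\frac{m_{n-1}-c_n^-m_n}{V_{n-1}}. \tag{22}$$

The two remaining components of $\mathsf M^\top m$ are $m_1/b_0$ and $m_N/b_N$.

Suppose that $|m|_\infty=1$ and $|\mathsf M^\top m|_\infty<1$. Then $|m_1|,|m_N|<1$, so $|m_j|=1$ at some $2\le j\le N-1$. Equation (22) at $j$ forces $|V_n|\le7\sigma$ for $n=j$ or $n=j-1$. Put $V_*=\min_\pm|V_{n\pm1}|\le T$. Multiplying the equations at $n$ and $n+1$ by $V_n$ gives

$$\left|\begin{pmatrix}V_n-c_n^+&1\\1&V_n-c_{n+1}^-\end{pmatrix}\binom{m_n}{m_{n+1}}\right|_\infty\le\frac{4\sigma|V_n|}{V_*}.$$

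By (6), the determinant of this matrix is $V_n(V_n-\Sigma_n)$. Its adjugate has absolute row sums at most $10\sigma$. Since $\max(|m_n|,|m_{n+1}|)=1$, we get $|V_n-\Sigma_n|\le40\sigma^2/V_*$. This is event (b), a contradiction.

It remains to estimate the stationary probabilities. That of (a) is at most $C\epsilon^2/\sigma^2$. For (b), reversibility allows us to treat only the condition involving $V_{n+1}$.

Let $(z',\varphi')$ be the coordinates of $R\mathbf S_n$. They are uniformly distributed and independent of $\xi=\xi_{n+1}$. With $K=Tr'\sin\epsilon\ge\Lambda/2\sigma$, we have

$$V_n=K\cos\varphi',\qquad V_{n+1}=K\cos(\varphi'-Tz'+\xi).$$

Fix $z'$ and $\xi$. The condition $|V_n|\le7\sigma$ confines $\varphi'$ to two arcs of length $O(\sigma/K)$ around $\pm\pi/2$. On these arcs,

$$|V_{n+1}|\ge K|\sin(Tz'-\xi)|-C\sigma,\qquad |\partial_{\varphi'}z_n|=|b_n|\le7\sigma/T .$$

The second bound shows that if $r_n\ge\epsilon/\sigma$ at one point of an arc, then $r_n\ge\epsilon/2\sigma$ on the whole arc. Differentiating $\Sigma_n$ then gives $|\partial_{\varphi'}\Sigma_n|\le CK\sigma^4/\Lambda$. Hence $|\partial_{\varphi'}(V_n-\Sigma_n)|\ge K/2$ on that arc.

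The values of $\varphi'$ allowed by (b) therefore have total length at most

$$\frac{C\sigma^2}{K\,[1+K|\sin(Tz'-\xi)|]}.$$

Because $r'^2\ge\epsilon^2/\sigma^2\gg1/T$, the factor $K$ is nearly constant over one period of the sine. Integrating over $z'$ bounds the probability by

$$C\sigma^2\ln T\int_{r'\ge\epsilon/\sigma}\frac{dz'}{(T\epsilon r')^2}\le\frac{C\epsilon^2\sigma^2\ln^2T}{\Lambda^2}\le\frac{C\epsilon^2}{\sigma^2}.$$

Let $\tau$ be the first $n\ge0$ such that (a) occurs at $n$ or (b) occurs at $n+1$. Then $\mathbb Eq^\tau\le C\sigma^{-2}$, and Lemma 3 completes the proof. ∎

We now compare the noisy and the deterministic paths by an integration by parts, as in the Malliavin calculus. We need three functions on the space of paths (9):

- $\Phi(z_0,\dots,z_{N+1})$ is any functional with $|\Phi|\le1$ and Lipschitz constant at most $1$ in the maximum norm.
- $f(z_0)$ is the initial density, with its edge smoothed over a width $T^{-2}$ in $z_0$. The smoothing changes expectations by $o(1)$.
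- $\Theta\in[0,1]$ is a product of Lipschitz cutoffs in $\min_n|b_n|$ and in the least singular value of $\mathsf M$. It equals $1$ when these are at least $T^{-2}$ and $N^{-1/2}$, respectively. It vanishes when either falls below half of its threshold.

Lemma 5 gives $\mathbb E_\rho\Theta\to1$. For prescribed angles $\xi=(\xi_1,\dots,\xi_N)$, define

$$\mathcal I(\xi)=\int f\,\Theta\,\Phi\;d\Omega(\mathbf S_0),$$

where the integrand is evaluated on the path driven by $\xi$. This function is continuous, and $\xi=0$ gives the deterministic magnet.

Let $X_n$ be the $n$th column of $\mathsf M^\top(\mathsf M\mathsf M^\top)^{-1}$, regarded as a vector field in the heights. Then $X_n\Psi_j=\delta_{nj}$. For every smooth function $F$ on the $N$-torus,

$$\int\mathcal I\,\partial_nF\,\frac{d^N\xi}{(2\pi)^N}=\int f\Theta\Phi\,X_n[F(\Psi)]\,d\nu=-\int{\rm div}_\nu(f\Theta\Phi X_n)\,F(\Psi)\,d\nu . \tag{23}$$

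There are no boundary terms, because $\Theta$ has compact support in each branch. On that support,

$$r_n,r_{n+1}\ge|b_n|\ge T^{-2}/2,\qquad \|(\mathsf M\mathsf M^\top)^{-1}\|\le4N\le4T .$$

The divergence in (23) contains only first derivatives of $f$, $\Theta$, $\Phi$, $\mathsf M$ and $\ln|b_n|$. By (7), it is bounded by $T^{A_0}$ for an absolute constant $A_0$. In particular, $A_0$ does not depend on the noise.

Under $\nu$, the vector $\Psi$ is uniformly distributed on the torus. The right side of (23) is therefore at most $T^{A_0}\|F\|_1$ in absolute value. By duality, $|\partial_n\mathcal I|\le T^{A_0}$.

We now choose $A=2A_0+4$. Averaging over the noise gives

$$|\mathbb E\,\mathcal I(\xi)-\mathcal I(0)|\le CT^{A_0}NL^{-1/2}\le C/T . \tag{24}$$

For $\Phi=1$, this shows that the mean of $\Theta$ tends to $1$ for the deterministic motion as well. We can therefore remove $\Theta$ from both terms of (24) with an error $o(1)$.

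Every bounded Lipschitz functional of the path thus has the same limiting expectation with and without noise. Together with Sec. V, this proves Theorem 2. ∎

## VII. Summary

For an ensemble within one pulse angle of the ground state, the threshold of stochastic heating is $T=\epsilon^{-2+o(1)}$. If $T\epsilon^2$ is below a constant, an invariant curve blocks the heating for every periodic waveform, however large $K_0$ may be. If $T\epsilon^2\ge\epsilon^{-\delta}$, the deterministic pulsed magnet obeys the Fokker–Planck equation with $D_{\rm diff}=\epsilon^2/4T$ over the full relaxation time. This gives the laws (5) and the limiting distribution of the barrier-crossing time.

Theorem 2 concerns a classical spin with instantaneous pulses and no static field. We have not settled the window in which $T\epsilon^2$ exceeds the constant of Theorem 1 but grows more slowly than every power of $1/\epsilon$. For ensembles much wider than $\epsilon$, our condition for diffusion is sufficient, and we do not claim that it is necessary.
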